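\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\def\field{\mathbb{K}}
\def\PP{\mathbb{P}}

\begin{document}

\title{A short proof of the Harbourne--Huneke containment for generic points in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dumnicki's theorem that the ideal $I$ of any number of general points in $\PP^3$ satisfies
$I^{(3r-2)} \subset M^{2r-2}I^r$ and $I^{(3r-1)} \subset M^{2r-1}I^r$ for all $r \geq 1$. We bound the initial degrees
of symbolic powers by placing points on a complete intersection curve, and the degrees of generators of $I$ by placing
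them on a grid. Neither Cremona transformations nor computer calculations are needed.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\field$ of characteristic zero. Write $R$ for the homogeneous coordinate ring of $\PP^N$ and $M$ for
the ideal generated by the variables; for $N=3$ the variables are $x,y,z,w$. If $I \subset R$ is the ideal of a finite set of
points, its \emph{symbolic power} $I^{(m)}$ is generated by the forms vanishing to order at least $m$ at each of the points.
The \emph{initial degree} $\alpha(J)$ of a homogeneous ideal $J \neq 0$ is the least $t$ for which the graded piece $J_t$ is nonzero.
A statement holds for $n$ \emph{general} points if it holds on a nonempty Zariski open subset of $(\PP^N)^n$.
Containments of ideals can be tested after a field extension, so we assume that $\field$ is algebraically closed.

The containment $I^{(Nr)} \subset I^r$ of \cite{ELS} led Harbourne and Huneke \cite{HaHu} to propose several refinements,
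among them the following.

\begin{conjecture}
\label{conj}
The ideal $I$ of a finite set of points in $\PP^N$ satisfies $I^{(Nr-N+1)} \subset M^{(N-1)(r-1)}I^r$ for every $r \geq 1$.
\end{conjecture}

This fails for some special configurations \cite{DST}. For general points the following is known:
\begin{itemize}
\item
the conjecture holds for $N=2$ (\cite{HaHu}) and for $N=3$ (\cite{Dum15});
\item
for every $N$ it holds when $r \gg 0$ (\cite{BGHN}, \cite{BN});
\item
the weaker containment $I^{(Nr)} \subset M^{(N-1)r}I^r$ holds for all $r$ (\cite{Dum12} for $N=3$, and \cite{Mal} for every $N$,
using the proof of Demailly's conjecture in \cite{HaSi}).
\end{itemize}
As noted in \cite{Mal}, the recent asymptotic methods do not by themselves settle Conjecture \ref{conj} for small $r$, and we know
of no earlier proof for $N=3$ other than the one in \cite{Dum15}. The aim of this note is to give a simpler one.

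\begin{theorem}[Dumnicki]
\label{main}
Let $n \geq 1$ and let $I$ be the ideal of $n$ general points in $\PP^3$. Then for all $r \geq 1$
$$I^{(3r-2)} \subset M^{2r-2}I^r, \qquad I^{(3r-1)} \subset M^{2r-1}I^r, \qquad I^{(3r)} \subset M^{2r}I^r.$$
In particular $I^{(3r-2)} \subset I^r$.
\end{theorem}

\begin{proof}
The partial derivatives of a form in $I^{(m+1)}$ lie in $I^{(m)}$, so Euler's identity gives $I^{(m+1)} \subset MI^{(m)}$
(cf. \cite[Section 1]{HaHu}). Hence the first containment implies the other two. It is obvious for $r=1$. For each $r \geq 2$ it is
Proposition \ref{many} if $n \geq 4$, and Proposition \ref{few} if $n \leq 3$. Finally, Proposition \ref{uniform} shows that
one open set of configurations serves for all $r$.
\end{proof}

The proof in \cite{Dum15} has six cases. It uses a table of bounds for Waldschmidt constants, found by Cremona transformations
and a gluing theorem, together with the postulation of general quadruple points (see \cite{BaBr}) and Gr\"obner basis computations.
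Such precise information is needed because the degrees of generators of $I$ are estimated there by the regularity of $I$.
For example, for $n=11$ and $r=2$ one has to exclude surfaces of degree $9$ with eleven quadruple points, which is a system of $220$ equations
in $220$ unknowns. But the ideal of eleven general points, although of regularity $4$, is generated by cubics. It is therefore enough
to exclude degree $7$, and seven of the points already do that.

Keeping the two invariants apart leaves enough room for a uniform argument. Put
$$n_{2k-1} = k^3-1, \qquad n_{2k} = k^3+k^2+2,$$
so that $n_2, n_3, n_4, \ldots$ is the increasing sequence $4, 7, 14, 26, 38, 63, \ldots$ For $d, r \geq 2$ we prove that
\begin{itemize}
\item
if $n \geq n_d$, then $\alpha(I^{(3r-2)}) \geq (d+2)r-2$ (Proposition \ref{alpha});
\item
if $n < n_{d+1}$, then $I$ is generated in degrees at most $d$ and $\reg(I) \leq d+1$ (Proposition \ref{gens}).
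\end{itemize}
The containment then follows by comparing degrees.

\begin{remark}
Taking initial degrees in Theorem \ref{main} recovers the Chudnovsky-type inequalities
$\alpha(I^{(3r-j)}) \geq r\alpha(I)+2r-j$, $j=0,1,2$, of \cite{Dum15}. The numerical estimates for Waldschmidt constants
obtained in that paper are neither used nor reproved here.
\end{remark}

\section{Bounds for the initial degree}

For fixed $m$ and $t$, the condition $(I^{(m)})_t=0$ is open on the space of $n$-tuples of distinct points, and it persists when
points are added. So a lower bound for $\alpha(I^{(m)})$ which holds for one set of $n$ points also holds for $n$ or more general points.
Until Proposition \ref{uniform}, the open set is allowed to depend on the exponent.

Let $k \geq 2$ and let $f,g$ be general forms of degree $k$. The surfaces $f=0$ and $g=0$ are smooth and meet transversally along
an irreducible curve $C$ with homogeneous ideal $J=(f,g)$. This curve has degree $k^2$ and genus $k^2(k-2)+1>0$.
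The next lemma adapts to $C$ the argument of Nagata \cite{Nag} for a square number of points in the plane.

\begin{lemma}
\label{curve}
For any $n,m \geq 1$ there are $n$ distinct points on $C$ whose ideal $I$ has the following property. If $F \in (I^{(m)})_t$
and $F \notin J^m$, then
$$k^2(t-km) > (n-k^3)\mu \qquad \text{for some } \mu \in \{1,\dots,m\}.$$
\end{lemma}

\begin{proof}
Choose $Z=p_1+\dots+p_n$ so that none of the divisors $Z,2Z,\dots,mZ$ is cut out on $C$ by a form. To see that this is possible,
fix $p_1,\dots,p_{n-1}$ and $\mu$. If $\mu Z$ is cut out by a form both for $p_n=p$ and for $p_n=p'$, then $\mu(p-p')$ is linearly
equivalent to zero. The Jacobian of $C$ has finitely many $\mu$-torsion points, and distinct points of a curve of positive genus
are not linearly equivalent. So only finitely many choices of $p_n$ are excluded.

Let $j \geq 0$ be the largest integer with $F \in J^j$, and put $\mu=m-j \geq 1$. Write
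$$F=\sum_{i=0}^{j} G_i f^i g^{j-i},$$
where the $G_i$ are forms of degree $t-kj$, not all in $J$. Near a point of $Z$, dehomogenize and extend $f,g$ to a system
of local coordinates $f,g,u$. The coefficient of $f^ig^{j-i}u^a$ in the expansion of $F$ equals the coefficient of $u^a$ in
$G_i|_C=G_i(0,0,u)$. Since $F$ has order at least $m$, each $G_i|_C$ has order at least $\mu$.
Thus any $G_i \notin J$ cuts out on $C$ a divisor which contains $\mu Z$ and, by the choice of $Z$, is not equal to it.
Comparing degrees we get $k^2(t-kj)>n\mu$. Now substitute $j=m-\mu$.
\end{proof}

\begin{proposition}
\label{bounds}
Let $k \geq 2$, $m \geq 4$, and let $I$ be the ideal of $n$ general points.
\begin{enumerate}
\item[(a)] If $n \geq 4$, then $\alpha(I^{(m)}) \geq \frac43 m$.
\item[(b)] If $n \geq k^3-1$, then $\alpha(I^{(m)}) > (k-\frac14)m$.
\item[(c)] If $n \geq k^3+k^2+2$, then $\alpha(I^{(m)}) \geq km+2$.
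\end{enumerate}
\end{proposition}

\begin{proof}
(a) If a nonzero form of degree $t$ has order at least $m$ at the four coordinate points, then its degree in each variable is at most $t-m$.
Hence $t \leq 4(t-m)$.

(b) Take $k^3-1$ points as in Lemma \ref{curve}, and let $0 \neq F \in (I^{(m)})_t$. If $F \in J^m$, then $t \geq km$.
Otherwise the lemma gives $t>km-m/k^2 \geq (k-\frac14)m$.

(c) Let $S$ be the surface $f=0$ and let $p \in S \setminus C$ be a general point. No nonzero linear form vanishes on $S$ to order
$3$ or more at $p$. Indeed, if we write $S$ locally as a graph, such a form would force all second derivatives of the graphing function
to vanish at $p$. They do not vanish identically, because $S$ is not a plane. Choose a point $q \notin C$ on the surface $g=0$ in the same way.

Let $I$ be the ideal of $p$, $q$ and $k^3+k^2$ points as in Lemma \ref{curve}. Suppose that $0 \neq F \in (I^{(m)})_{km+1}$.
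The inequality in the lemma would read $k^2>k^2\mu$, which is false. So $F \in J^m$, that is,
$$F=\sum_{i=0}^{m} \ell_i f^i g^{m-i}$$
with linear forms $\ell_i$. Let $a$ be the least and $b$ the greatest index with $\ell_i \neq 0$. The form $F/f^a$ has order at least
$m-a$ at $p$, and it restricts to $\ell_a g^{m-a}$ on $S$. Since $g(p) \neq 0$, the choice of $p$ gives $m-a \leq 2$.
In the same way the point $q$ gives $b \leq 2$. Hence $2 \leq m-2 \leq a \leq b \leq 2$, and $F=\ell_2f^2g^2$.
This form has order at most $3$ at $p$, a contradiction.
\end{proof}

\begin{proposition}
\label{alpha}
Let $d,r \geq 2$ and let $I$ be the ideal of $n \geq n_d$ general points. Then
\begin{equation}
\label{need}
\alpha(I^{(3r-2)}) \geq (d+2)r-2.
\end{equation}
\end{proposition}

\begin{proof}
Put $m=3r-2 \geq 4$. We have $d=2$, or $d=2k-1$, or $d=2k$, with $k \geq 2$. In these three cases, respectively,
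\begin{align*}
\tfrac43 m & = (d+2)r-3+\tfrac13, \\
(k-\tfrac14)m & = (d+2)r-3+(k-\tfrac74)(r-2), \\
km+2 & = (d+2)r-2+(k-2)(r-2).
\end{align*}
By Proposition \ref{bounds}, the integer $\alpha(I^{(m)})$ is greater than $(d+2)r-3$.
\end{proof}

\section{Containment results}

We use two general facts about the Castelnuovo--Mumford regularity of the ideal $I$ of a finite set of points. First, if the points impose
independent conditions on forms of degree $d$, then $\reg(I) \leq d+1$; in particular $I$ is generated in degrees at most $d+1$
(\cite[Chapter 4]{Eis}). Second, $\reg(I^r) \leq r\reg(I)$, so that $I^r$ agrees with its saturation $I^{(r)}$ in all degrees
$t \geq r\reg(I)$ (\cite[Theorem 1.1]{GGP}).

The following criterion combines \cite[Lemma 2.3.4]{BoHa} with the degree count of \cite[Section 2]{HaHu}. The same two
steps appear in \cite{Dum15}, with a single bound for both the regularity and the degrees of generators.

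\begin{proposition}
\label{criterion}
Let $I$ be an ideal of points, generated in degrees at most $d$, with $\reg(I) \leq d+1$. If $r \geq 2$ and \eqref{need} holds, then
$I^{(3r-2)} \subset M^{2r-2}I^r$.
\end{proposition}

\begin{proof}
Let $0 \neq F \in (I^{(3r-2)})_t$. Then $F \in I^{(r)}$ and $t \geq dr+2r-2 \geq (d+1)r$, so $F \in I^r$.
As $I^r$ is generated in degrees at most $dr$, we get $F \in M^{t-dr}I^r \subset M^{2r-2}I^r$.
\end{proof}

The generators of the ideal of general points in $\PP^3$ were determined by Ballico \cite{Bal}. We need much less, and prove it
directly. The method, lifting monomials to products of linear forms, is classical; it was applied to generators of ideals of points
by Geramita, Gregory and Roberts \cite{GGR}.

\begin{proposition}
\label{gens}
Let $d \geq 2$ and let $I$ be the ideal of $n<n_{d+1}$ general points. Then $I$ is generated in degrees at most $d$, and $\reg(I) \leq d+1$.
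\end{proposition}

\begin{proof}
It suffices to show that the points impose independent conditions on $R_d$ and that $R_1I_d=I_{d+1}$. The first condition is open.
Where it holds, the spaces $I_d$ and $I_{d+1}$ form vector bundles, so the second condition is open there too. Thus one example is enough.

For a triple $v=(a,b,c)$ of nonnegative integers put $|v|=a+b+c$, and let
$$E=\{v : |v|<d\} \cup \{v : |v|=d, \ c \text{ is odd}, \ c<d\}.$$
The first set has $\binom{d+2}{3}$ elements. The second has $k(k+1)$ elements if $d=2k$, and $k^2-1$ if $d=2k-1$. Therefore
$$
\#E-(n_{d+1}-1)=
\begin{cases}
\frac13(k-1)(k^2+k-3) & \text{if } d=2k, \ k \geq 1, \\[2pt]
\frac13(k-2)(k^2+2k+3) & \text{if } d=2k-1, \ k \geq 2.
\end{cases}
$$
This is nonnegative, so we can choose a subset $B \subset E$ with $n$ elements. Let $I$ be the ideal of the points $p_v=(a:b:c:1)$, $v \in B$.
For any triple $v=(a,b,c)$ define
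$$H_v=\prod_{i=0}^{a-1}(x-iw) \prod_{i=0}^{b-1}(y-iw) \prod_{i=0}^{c-1}(z-iw).$$
Then $H_v(p_{v'}) \neq 0$ if and only if $v \leq v'$ coordinatewise. Hence the values of the forms $w^{d-|v|}H_v$, $v \in B$,
at our points make up an invertible triangular matrix, and the points impose independent conditions on $R_d$.
It also follows that $H_v \in I_d$ whenever $|v|=d$ and $v \notin E$.

Every monomial $x^ay^bz^c$ of degree $d+1$ is a multiple of a monomial of degree $d$ whose exponent is not in $E$: divide by $z$
if $c$ is odd or $c=d+1$, and by $x$ or $y$ otherwise. Modulo $w$, the form $H_v$ is the monomial with exponent $v$, so
$R_{d+1}=R_1I_d+wR_d$. Write $F \in I_{d+1}$ as $F'+wG$ with $F' \in R_1I_d$. Since $w$ vanishes at none of the points,
$G \in I_d$. Thus $F \in R_1I_d$.
\end{proof}

\begin{proposition}
\label{many}
Let $r \geq 2$. The ideal $I$ of $n \geq 4$ general points satisfies $I^{(3r-2)} \subset M^{2r-2}I^r$.
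\end{proposition}

\begin{proof}
Choose $d \geq 2$ with $n_d \leq n<n_{d+1}$ and apply Propositions \ref{alpha}, \ref{gens} and \ref{criterion}.
\end{proof}

\begin{proposition}
\label{few}
The ideal $I$ of $n \leq 3$ linearly independent points satisfies $I^{(3r-2)} \subset M^{2r-2}I^r$ for all $r \geq 2$.
\end{proposition}

\begin{proof}
For $n \leq 2$ the ideal $I$ is a complete intersection, so $I^{(3r-2)}=I^{3r-2} \subset M^{2r-2}I^r$.
For $n=3$ we may take $I=(w,xy,xz,yz)$ and, as in \cite{Dum15}, check the containment on monomials. Up to a permutation of $x,y,z$,
a monomial in $I^{(3r-2)}$ has the form $x^a(xy)^b(xyz)^cw^e$. It lies in $M^cI^s$, where $s=b+c+e$.
Its order at $(1:0:0:0)$ is $s+c$, so $2s \geq s+c \geq 3r-2 \geq 2r$. Hence $s \geq r$ and
$M^cI^s \subset M^{s+c-r}I^r \subset M^{2r-2}I^r$.
\end{proof}

This proves Theorem \ref{main} on an open set for each $r$, and so for all $r$ at once for generic points.
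To obtain a single open set we let one symbolic power control all large $r$. This device is used in \cite{BGHN} and \cite{BN},
and in nearly the present form in \cite{Mal}. We need the containment $I^{((m+2)s)} \subset (I^{(m)})^s$, which holds for every finite set of points in
$\PP^3$ and all $m,s \geq 1$ (\cite[Theorem 2.2]{ELS}). Since $(I^{(s)})^{m+2} \subset I^{((m+2)s)}$, it gives
\begin{equation}
\label{els}
\frac{\alpha(I^{(s)})}{s} \geq \frac{\alpha(I^{(m)})}{m+2}.
\end{equation}

\begin{proposition}
\label{uniform}
The open sets in Propositions \ref{alpha} and \ref{many} can be chosen independently of $r$.
\end{proposition}

\begin{proof}
Only Proposition \ref{alpha} needs attention, and for $d=2$ its proof applies whenever four of the points are not coplanar.
Let $d \geq 3$. We claim that there is $c>(d+2)/3$ such that, for each $m \geq 4$, general points satisfy $\alpha(I^{(m)}) \geq cm$.
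By Proposition \ref{bounds} we can take $c=k-\frac14$ for $d=2k-1$, and $c=k$ for $d=2k \geq 6$.

For $d=4$ we can take $c=\frac{13}{6}$. Consider the twelve base points of a general pencil of curves of type $(2,3)$ on a smooth quadric $Q=0$,
and one point off the quadric. Let $F=Q^aG$, with $Q \nmid G$, have order at least $m$ at these $13<n_4$ points.
The last point gives $\deg G \geq m$. Intersecting $G=0$ with a general curve of the pencil gives $5\deg G \geq 12(m-a)$.
The sum of these inequalities is $6\deg F \geq 13m$, which proves the claim.

Fix $m \geq 4$ with $c'=cm/(m+2)>(d+2)/3$. On the open set where $\alpha(I^{(m)}) \geq cm$, inequality \eqref{els} gives
$\alpha(I^{(3r-2)}) \geq c'(3r-2)$ for all $r$. This implies \eqref{need} for all $r \geq r_0$, where $r_0$ depends only on $c'$ and $d$.
It remains to intersect with the finitely many open sets for $2 \leq r<r_0$.
\end{proof}

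\begin{thebibliography}{99}

\bibitem{Bal}
E. Ballico, \emph{Generators for the homogeneous ideal of $s$ general points in $\PP^3$}, J. Algebra 106 (1987), 46--52.

\bibitem{BaBr}
E. Ballico, M. C. Brambilla, \emph{Postulation of general quartuple fat point schemes in $\PP^3$}, arXiv:0810.1372.

\bibitem{BGHN}
S. Bisui, E. Grifo, H. T. H\`a, T. T. Nguy\~{\^e}n, \emph{Chudnovsky's conjecture and the stable Harbourne--Huneke containment}, arXiv:2004.11213.

\bibitem{BN}
S. Bisui, T. T. Nguy\~{\^e}n, \emph{Chudnovsky's conjecture and the stable Harbourne--Huneke containment for general points}, arXiv:2112.15260.

\bibitem{BoHa}
C. Bocci, B. Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. 19 (2010), 399--417.

\bibitem{Dum12}
M. Dumnicki, \emph{Symbolic powers of ideals of generic points in $\PP^3$}, arXiv:1105.0258.

\bibitem{Dum15}
M. Dumnicki, \emph{Containments of symbolic powers of ideals of generic points in $\PP^3$}, Proc. Amer. Math. Soc. 143 (2015), 513--530; arXiv:1212.0718.

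\bibitem{DST}
M. Dumnicki, T. Szemberg, H. Tutaj-Gasi\'nska, \emph{Counterexamples to the $I^{(3)} \subset I^2$ containment}, J. Algebra 393 (2013), 24--29.

\bibitem{ELS}
L. Ein, R. Lazarsfeld, K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.

\bibitem{Eis}
D. Eisenbud, \emph{The geometry of syzygies}, Grad. Texts in Math. 229, Springer, 2005.

\bibitem{GGP}
A. V. Geramita, A. Gimigliano, Y. Pitteloud, \emph{Graded Betti numbers of some embedded rational $n$-folds}, Math. Ann. 301 (1995), 363--380.

\bibitem{GGR}
A. V. Geramita, D. Gregory, L. Roberts, \emph{Monomial ideals and points in projective space}, J. Pure Appl. Algebra 40 (1986), 33--62.

\bibitem{HaSi}
T. H. H\`a, A. Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040.

\bibitem{HaHu}
B. Harbourne, C. Huneke, \emph{Are symbolic powers highly evolved?}, arXiv:1103.5809.

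\bibitem{Mal}
G. Malara, \emph{From Demailly's inequality to Harbourne--Huneke containments for general points}, arXiv:2610.08335.

\bibitem{Nag}
M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. 81 (1959), 766--772.

\end{thebibliography}

\end{document}
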